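\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\ml}{\mathcal}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Witten Laplacians and resonances by extrapolation]{Witten Laplacians and Pollicott-Ruelle resonances by extrapolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

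\begin{abstract}
We give an elementary proof of the theorem of Dang and Rivi\`ere that the eigenvalues and the conjugated spectral projectors of the Witten Laplacian converge to the Pollicott-Ruelle spectral data of a Morse-Smale gradient flow. An Agmon estimate bounds the resolvent by a power of the semiclassical parameter, a commutator argument shows that it depends regularly on this parameter in a fixed half-plane, and the three circles theorem carries the convergence to the rest of the plane. The proof uses no anisotropic space, escape function, pseudodifferential operator or linearizing chart.
\end{abstract}

\maketitle

\section{Introduction}

Consider a Morse function $f$ on a closed oriented Riemannian manifold $(M,g)$ of dimension $n\geq1$, all data being smooth. We write $V$ for the gradient of $f$ and $\varphi^t$ for its flow. Witten~\cite{Wi82} attached to $f$ the differential $d_{f,\hbar}=e^{-f/\hbar}de^{f/\hbar}$, $\hbar>0$, and the \textbf{Witten Laplacian}
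$$\boxed{W_\hbar:=\frac{\hbar}{2}\left(d_{f,\hbar}d_{f,\hbar}^*+d_{f,\hbar}^*d_{f,\hbar}\right).}$$
On the space $\Omega^k(M)$ of $k$-forms, this elliptic selfadjoint operator has eigenvalues $0\leq\lambda_1^{(k)}(\hbar)\leq\lambda_2^{(k)}(\hbar)\leq\ldots$ Conjugation by $e^{f/\hbar}$ turns $d_{f,\hbar}$ into $d$ and $d_{f,\hbar}^*$ into $d^*+\frac2\hbar\iota_V$. Hence, as observed in~\cite{FLN11},
\begin{equation}\label{e:conj}
\boxed{H_\hbar:=e^{\frac f\hbar}W_\hbar e^{-\frac f\hbar}=\Lie_V+\frac\hbar2\Delta,}
\end{equation}
where $\Lie_V$ is the Lie derivative and $\Delta=dd^*+d^*d$. Thus $\hbar$ is a viscosity added to the transport along $V$.

Dang and Rivi\`ere~\cite{DR21} proved that the eigenvalues and spectral projectors of $-H_\hbar$ converge, as $\hbar\to0^+$, to the Pollicott-Ruelle resonances~\cite{Po85,Ru87} of the flow and to the corresponding residues. This links Witten's approach to Morse theory with that of Harvey and Lawson~\cite{HL01}. Their proof builds an escape function on $T^*M$ and Sobolev spaces of variable order~\cite{FS11,DR19}. It then adapts the Fredholm determinant argument of Dyatlov and Zworski~\cite{DZ15} on viscosity limits (see also~\cite{BKL02}), and it identifies the limit spectrum by gluing the local spectra of Baladi and Tsujii~\cite{BT08}. We know of no proof that avoids anisotropic spaces.

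The aim of this article is to give one. The limit operator $\Lie_V$ is never given a spectral theory here. We use instead that $H_\hbar$ is conjugate to a selfadjoint operator, and the meromorphic continuation of the correlations is a consequence of the convergence.

\section{Main results}

\subsection{The semiclassical limit and the large time limit}

Let $W^s(a)$ and $W^u(a)$ be the stable and unstable manifolds of $a\in\Crit(f)$, so that $\dim W^s(a)=\ind(a)$. Our only hypothesis is \textbf{Smale transversality}:
$$\forall x\in W^u(a)\cap W^s(b),\qquad T_xM=T_xW^u(a)+T_xW^s(b).$$
Let $\chi_1(a)\leq\ldots\leq\chi_n(a)$ be the eigenvalues of the Hessian of $f$ at $a$ with respect to $g$, and put $\chi_*:=\min_{a,j}|\chi_j(a)|$. For $(\psi_1,\psi_2)\in\Omega^k(M)\times\Omega^{n-k}(M)$, the correlation function and its Laplace transform (for $\re z$ large) are
$$C_{\psi_1,\psi_2}(t):=\int_M\varphi^{-t*}(\psi_1)\wedge\psi_2,\qquad\hat C_{\psi_1,\psi_2}(z):=\int_0^\infty e^{-tz}C_{\psi_1,\psi_2}(t)\,dt.$$

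\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
\begin{theo}[Equality of the two limits]\label{t:main}
Assume Smale transversality. For $0\leq k\leq n$, $0<\eps<\chi_*$ and $(\psi_1,\psi_2)\in\Omega^k(M)\times\Omega^{n-k}(M)$, the following limits exist and are equal:
$$\lim_{\hbar\to0^+}\int_M\mathbf 1_{[0,\eps]}(W_\hbar)\left(e^{-\frac f\hbar}\psi_1\right)\wedge\left(e^{\frac f\hbar}\psi_2\right)=\lim_{t\to+\infty}\int_M\varphi^{-t*}(\psi_1)\wedge\psi_2.$$
The second one is reached at the rate $\ml O(e^{-\Lambda t})$ for every $\Lambda<\chi_*$.
\end{theo}
\end{minipage}}

\subsection{The whole spectrum}

For $a\in\Crit(f)$, $\nu\in\IN^n$ and $J\subset\{1,\ldots,n\}$ with $|J|=k$, set
$$\lambda(a,\nu,J):=\sum_{j=1}^n\nu_j|\chi_j(a)|+\sum_{j\in J,\ j>\ind(a)}|\chi_j(a)|+\sum_{j\notin J,\ j\leq\ind(a)}|\chi_j(a)|.$$
Let $m_k(z_0)$ be the number of triples with $\lambda(a,\nu,J)=-z_0$, and let $\ml R_k:=\{z_0:m_k(z_0)>0\}$. This is a discrete subset of $\{0\}\cup(-\infty,-\chi_*]$, and $m_k(0)$ is the number of critical points of index $k$. By expanding geometric series, one sees that the Ruelle determinant is
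$$\zeta^{(k)}_R(z):=\exp\Big(-\sum_{l\geq1}\frac{e^{-lz}}l\sum_{a}\frac{\operatorname{Tr}\Lambda^k(d\varphi^{-l}(a))}{|\det(\mathrm{Id}-d\varphi^{-l}(a))|}\Big)=\prod_{a,\nu,J}\left(1-e^{-z-\lambda(a,\nu,J)}\right).$$
So $\ml R_k$ is the set of its real zeros, and $m_k$ gives their orders.

\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
\begin{theo}[Limits of the spectral projectors]\label{t:proj}
Assume Smale transversality. Every $\hat C_{\psi_1,\psi_2}$ extends meromorphically to $\IC$, with poles in $\ml R_k$. For $z_0\in\IR$, there is a continuous linear map $\pi_{z_0}^{(k)}$ from $\Omega^k(M)$ to the currents of degree $k$ such that, if $0<\eps<\dist(z_0,\ml R_k\setminus\{z_0\})$,
$$\lim_{\hbar\to0^+}\int_M\mathbf 1_{[z_0-\eps,z_0+\eps]}(-W_\hbar)\left(e^{-\frac f\hbar}\psi_1\right)\wedge\left(e^{\frac f\hbar}\psi_2\right)=\operatorname{Res}_{z_0}\hat C_{\psi_1,\psi_2}=\int_M\pi^{(k)}_{z_0}(\psi_1)\wedge\psi_2.$$
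\end{theo}
\begin{theo}[Multiplicities]\label{t:rank}
Under the same assumption, $\pi_{z_0}^{(k)}$ has rank $m_k(z_0)$. Each $-\lambda_j^{(k)}(\hbar)$ converges to a point of $\ml R_k$, and exactly $m_k(z_0)$ of them converge to $z_0$.
\end{theo}
\end{minipage}}

\begin{rema}
These statements contain Theorems 2.1, 2.3, 2.4 and 2.7 of~\cite{DR21}, numbered as in the 2017 preprint (the zeros of the periodic function $\zeta_R^{(k)}$ being understood as its real zeros). There $V$ is also assumed to be $\ml C^1$-linearizable at the critical points. Meddane~\cite{Me21} has since removed this assumption from the construction of the anisotropic spaces, and Minervini~\cite{Mi15} proved the existence of the large time limit without it. We use neither result. The applications of~\cite{DR21} to instanton formulas and to Fukaya's conjecture are not considered here.
\end{rema}

\subsection{Outline of the proof and origin of the tools}

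We study the function
$$\boxed{F_\hbar(z):=\int_M(H_\hbar+z)^{-1}\psi_1\wedge\psi_2.}$$
Section~\ref{s:agmon} shows that $F_\hbar=\ml O(\hbar^{-p})$ away from $\ml R_k$. Section~\ref{s:regular} deduces from transversality that $\hbar^N\partial_\hbar^NF_\hbar=\ml O(\hbar^{\alpha N})$ in a half-plane \emph{which does not depend on $N$}. A finite difference of high order in $\hbar$ is therefore very small in the half-plane and polynomially bounded elsewhere. By the three circles theorem it is small everywhere, and this forces $F_\hbar$ to converge. Theorems~\ref{t:proj} and~\ref{t:main} follow in Section~\ref{s:proofs}. Section~\ref{s:rank} is needed only for Theorem~\ref{t:rank}.

The way of combining these estimates appears to be new, but the tools are classical. The harmonic approximation is due to Witten, Simon and Helffer--Sj\"ostrand~\cite{Wi82,Si83,HS85}, and Agmon weights with a logarithmic correction appear in~\cite{HS84}. Reading transversality as the absence of bounded cotangent orbits is an idea of Ma\~n\'e~\cite{Ma77}; see also~\cite{CFS77} for quasi-hyperbolic flows. Splitting a vector field into a part contracted in the future and a part contracted in the past is familiar from structural stability~\cite{Ro71} and linear response~\cite{Ru97}. Our finite differences are those of Richardson extrapolation. Section~\ref{s:rank} uses Shilnikov's boundary value problem~\cite{Sh67}, as does~\cite{Mi15}, and a computation for linear flows similar to those in~\cite{FLN11,DR19}.

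\subsection{Conventions}

The degree $k$ is fixed, $0<\hbar\leq1/2$, and $\|\cdot\|$ is the $L^2$ norm. We fix an even function $\rho_0\in\ml C_c^\infty((-2,2),[0,1])$ equal to $1$ on $[-1,1]$. From dynamics we use that every orbit of $V$ converges to a critical point in both time directions, and the stable manifold theorem: $W^s(b)$ is a submanifold whose tangent vectors satisfy $d\varphi^tv\to0$ as $t\to+\infty$, and symmetrically for $W^u(a)$.

\section{A polynomial bound on the resolvent}\label{s:agmon}

The operator $E:=\frac12(\Lie_V+\Lie_V^*)$ has order $0$. Expanding the definition of $W_\hbar$ and using the Weitzenb\"ock formula gives
\begin{equation}\label{e:W}
W_\hbar=\frac\hbar2\Delta+\frac{|df|^2}{2\hbar}+E=\frac\hbar2\nabla^*\nabla+\frac{|df|^2}{2\hbar}+E_\hbar,
\end{equation}
where $E_\hbar$ is a uniformly bounded field of endomorphisms.

\subsection{Harmonic approximation}

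We recall the following classical fact with its proof.

\begin{lemm}\label{l:harmonic}
Let $\mu_1\leq\mu_2\leq\ldots$ be the numbers $\lambda(a,\nu,J)$, listed with repetition. Then $\lambda_j^{(k)}(\hbar)\to\mu_j$ as $\hbar\to0^+$.
\end{lemm}
\begin{proof}
Take normal coordinates $w$ at $a$ which diagonalize the Hessian. After the dilation $w\mapsto\sqrt\hbar w$, the operator $W_\hbar$ converges locally to
$$W^a=\sum_j\tfrac12\left(-\partial_j^2+\chi_j(a)^2w_j^2\right)+\chi_j(a)\left(N_j-\tfrac12\right),\qquad N_j\,dw^J=\mathbf 1_{j\in J}\,dw^J,$$
whose eigenvalues are the $\lambda(a,\nu,J)$. The min-max principle, applied to truncated eigenforms of the $W^a$, gives $\limsup\lambda_j^{(k)}\leq\mu_j$. By~\eqref{e:W}, the first $j$ orthonormal eigenforms of $W_\hbar$ then satisfy $\hbar\|\nabla u\|^2+\hbar^{-1}\||df|u\|^2\leq C$. So their mass at distance $\geq R\sqrt\hbar$ from $\Crit(f)$ is $\ml O(R^{-2})$. By Rellich's theorem, their dilates converge in $L^2$, along subsequences, to $j$ orthonormal eigenforms of $\bigoplus_aW^a$. Hence $\liminf\lambda_j^{(k)}\geq\mu_j$.
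\end{proof}

\subsection{The Agmon estimate}

For $\Lambda,\eta>0$, consider the connected open set
$$\Omega_{\Lambda,\eta}:=\{z:\re z>-\Lambda,\ \dist(z,\ml R_k)>\eta\}.$$

\begin{prop}\label{p:poly}
There are $p,\hbar_0>0$, depending on $\Lambda$ and $\eta$, such that $\|(H_\hbar+z)^{-1}\|_{L^2\to L^2}\leq\hbar^{-p}$ for all $z\in\Omega_{\Lambda,\eta}$ and $\hbar\leq\hbar_0$.
\end{prop}
\begin{proof}
By Lemma~\ref{l:harmonic} and selfadjointness, $\|(W_\hbar+z)^{-1}\|\leq2/\eta$ on $\Omega_{\Lambda,\eta}$ for small $\hbar$. We shall show that this bound survives, up to a constant, conjugation by $e^{\tilde f/\hbar}$ for a weight $\tilde f$ close to $f$.

\emph{The weight.} Let $P$ be a real polynomial whose zeros are simple and are the critical values of $f$. As $f$ is Morse, we may normalize $P$ so that $|P(f)|\leq|df|^2$ on $M$. The function $\kappa(r):=\rho_0(r)+(1-\rho_0(r))/|r|$ is smooth, equals $1$ on $[-1,1]$, and lies between $\min(1,1/|r|)$ and $\min(1,2/|r|)$. For a constant $L\geq1$ to be chosen, put
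$$\tilde f:=f-\int_{\min f}^f\kappa\Big(\frac{P(s)}{L\hbar}\Big)ds.$$
Since the zeros of $P$ are simple, $|f-\tilde f|\leq C_L\hbar|\log\hbar|$. Since $d\tilde f=(1-\kappa)df$, where $\kappa$ is evaluated at $P(f)/(L\hbar)$, we have
\begin{equation}\label{e:weight}
|df|^2-|d\tilde f|^2\geq\kappa|df|^2\geq\min(|df|^2,L\hbar),\qquad d\tilde f=0\ \text{ on }\{|df|^2\leq L\hbar\}.
\end{equation}

\emph{The estimate.} Let $A:=e^{\tilde f/\hbar}W_\hbar e^{-\tilde f/\hbar}$ and $v=(A+z)u$. Below, $C$ does not depend on $L$, $\hbar$ or $z$. By~\eqref{e:W},
$$\re\la v,u\ra=\frac\hbar2\|\nabla u\|^2+\Big\la\Big(\frac{|df|^2-|d\tilde f|^2}{2\hbar}+E_\hbar+\re z\Big)u,u\Big\ra.$$
Let $\rho:=\rho_0(2|df|^2/(L\hbar))$. On the support of $1-\rho$ we have $|df|^2\geq L\hbar/2$, so~\eqref{e:weight} yields
\begin{equation}\label{e:outside}
\sqrt\hbar\,\|\nabla u\|+\sqrt L\,\|(1-\rho)u\|\leq C(\|u\|+\|v\|).
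\end{equation}
Near the support of $\rho$ we have $A=W_\hbar$, so $(W_\hbar+z)\rho u=\rho v+[W_\hbar,\rho]u$. As $|d\rho|^2+|\Delta\rho|\leq C/(L\hbar)$, it follows that
$$\tfrac\eta2\|\rho u\|\leq\|v\|+CL^{-1/2}\big(\sqrt\hbar\,\|\nabla u\|+\|u\|\big).$$
Together with~\eqref{e:outside}, this gives $\|u\|\leq C\|v\|+CL^{-1/2}\|u\|$. Fixing $L$ large, we get $\|(A+z)^{-1}\|\leq C$. Finally $H_\hbar=e^{(f-\tilde f)/\hbar}Ae^{(\tilde f-f)/\hbar}$, and each exponential is at most $\hbar^{-C_L}$.
\end{proof}

\section{Regularity with respect to the viscosity}\label{s:regular}

Set $C_0:=1+\|E\|_{L^\infty}$ and $U(t):=e^{-tH_\hbar}$. This section is devoted to the following estimate.

\begin{prop}\label{p:regular}
There is $\alpha>0$ such that, for all $\psi_1,\psi_2$ and all $N\geq0$,
$$\boxed{\sup_{\re z\geq C_0+1}\left|\hbar^N\partial_\hbar^NF_\hbar(z)\right|=\ml O(\hbar^{\alpha N}).}$$
Moreover, $F_\hbar(z)\to\hat C_{\psi_1,\psi_2}(z)$ in this half-plane as $\hbar\to0^+$.
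\end{prop}

Each $\hbar\partial_\hbar$ inserts a factor $\hbar\Delta$ in the evolution. We gain a power of $\hbar$ from each of its derivatives by moving it, forward or backward in time, until the flow has contracted it.

\subsection{Consequences of transversality}

Let $\Phi^t(\xi):=\xi\circ(d\varphi^t)^{-1}$ be the lift of the flow to $T^*M$.

\begin{lemm}\label{l:growth}
There is $c>0$ with $|\Phi^t\xi|+|\Phi^{-t}\xi|\geq ce^{ct}|\xi|$ for all $\xi\in T^*M$ and $t\geq0$.
\end{lemm}
\begin{proof}
Suppose that $\xi\in T_x^*M$ has a bounded orbit, with $x\in W^u(a)\cap W^s(b)$. Letting $t\to\pm\infty$ in $\xi(v)=(\Phi^t\xi)(d\varphi^tv)$ shows that $\xi$ vanishes on $T_xW^s(b)$ and on $T_xW^u(a)$. Hence $\xi=0$. By compactness of the unit cosphere bundle, there is thus $T_0$ such that every $\xi\neq0$ satisfies $|\Phi^s\xi|>2|\xi|$ for some $|s|\leq T_0$. Iterating, we find times $s_0=0,s_1,\ldots$ with $|s_{j+1}-s_j|\leq T_0$ and $|\Phi^{s_j}\xi|\geq2^j|\xi|$. This sequence must leave $[-t,t]$. When it first does, $j\geq t/T_0$ and $s_j$ is within $T_0$ of $t$ or of $-t$.
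\end{proof}

Denote by $\ml S$ the families, indexed by $\hbar$, of smooth sections (functions, forms or vector fields) whose $\ml C^r$ norm is $\ml O(\hbar^{-r/10})$ for every $r\geq0$.

\begin{lemm}\label{l:split}
There are $\beta>0$ and $0<\alpha\leq1/30$ such that, with $T:=\beta|\log\hbar|$, every smooth vector field $X$ can be written as $X^++X^-$, where
$$\varphi^{\pm T}_*X^\pm\in\hbar^\alpha\ml S,\qquad\text{and}\qquad\varphi^s_*X^\pm\in\hbar^{-1/10}\ml S\ \text{ uniformly in }|s|\leq T.$$
\end{lemm}
\begin{proof}
Define $G_t:T^*M\to TM$ by $\xi'(G_t\xi)=\la\Phi^t\xi',\Phi^t\xi\ra$, and set
$$\xi:=(G_T+G_{-T})^{-1}X,\qquad X^\pm:=G_{\pm T}\,\xi.$$
Then $|d\varphi^{\pm T}X^\pm|=|\Phi^{\pm T}\xi|$ at each point. By Lemma~\ref{l:growth},
$$|\Phi^T\xi|^2+|\Phi^{-T}\xi|^2=\xi(X)\leq Ce^{-cT}\left(|\Phi^T\xi|+|\Phi^{-T}\xi|\right)|X|,$$
so $\|\varphi_*^{\pm T}X^\pm\|_{\ml C^0}=\ml O(e^{-cT})$.

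By Gronwall's lemma and induction, the derivatives of order $r\geq1$ of $\varphi^s$, $|s|\leq T$, are $\ml O(e^{K_0rT})$ with $K_0$ independent of $r$. Also, $(G_T+G_{-T})^{-1}$ is uniformly bounded by Lemma~\ref{l:growth}. The Leibniz and chain rules then give
$$\|\varphi^s_*X^\pm\|_{\ml C^r}=\ml O(e^{K(r+1)T}),\qquad|s|\leq T,$$
with $K$ independent of $r$ and $X$. Take $\beta=1/(30K)$ and $\alpha=\min(c\beta,1/30)$. The last bound becomes $\ml O(\hbar^{-(r+1)/30})$, which is $\ml O(\hbar^{\alpha-r/10})$ when $r\geq1$. Both claims follow.
\end{proof}

\subsection{Energy estimate}

By ellipticity, the norm $\|u\|_m:=\|(1+\hbar\Delta)^mu\|$, $m\in\IN$, is equivalent to $\sum_{j\leq2m}\hbar^{j/2}\|u\|_{H^j}$, uniformly in $\hbar$. We claim that
\begin{equation}\label{e:energy}
\|U(t)u\|_m\leq C_me^{C_0t}\|u\|_m,\qquad t\geq0,
\end{equation}
where it matters that the exponent does not depend on $m$. For $m=0$, this follows from $\re\la H_\hbar u,u\ra\geq-C_0\|u\|^2$. In general, $[\Delta,\Lie_V]$ has order $2$, so $\|[(1+\hbar\Delta)^m,\Lie_V]u\|\leq C\|u\|_m$. Hence $u_t=U(t)u$ satisfies
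$$\frac d{dt}\|u_t\|_m^2\leq\big\la(C-\hbar\Delta)(1+\hbar\Delta)^{2m}u_t,u_t\big\ra\leq C'\|u_t\|^2,$$
because $(C-x)(1+x)^{2m}$ is bounded above for $x\geq0$. Integration gives~\eqref{e:energy}.

\subsection{Moving derivatives along the flow}

Let $\ml D$ be the algebra of families of differential operators on $\Omega^k(M)$ which, in a fixed finite atlas, are polynomials of bounded degree in $\sqrt\hbar\,\partial$ with matrix coefficients in $\ml S$. In a chart, $\Lie_Y$ is the scalar operator $Y\cdot\partial$ plus a matrix which is linear in $\partial Y$. One derivative costs $\hbar^{-1/10}$ in $\ml S$, and $\frac12-\frac2{10}=\frac3{10}$. Therefore
\begin{equation}\label{e:comm}
\begin{aligned}
Y\in\hbar^{-1/10}\ml S\ &\Longrightarrow\ [\sqrt\hbar\Lie_Y,\ml D]\subset\hbar^{3/10}\ml D\quad\text{and}\quad\sqrt\hbar\Lie_Y\ml S\subset\hbar^{3/10}\ml S,\\
Y\in\hbar^\alpha\ml S\ &\Longrightarrow\ \sqrt\hbar\Lie_Y\in\hbar^\alpha\ml D.
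\end{aligned}
\end{equation}
A \emph{word of duration $t$} is a quantity
$$\int_M(A_l\cdots A_1\psi_1)\wedge\psi_2,\qquad\psi_1,\psi_2\in\ml S,$$
in which each $A_i$ either belongs to $\ml D$ or equals $U(s_i)$ with $s_i\geq0$, and $\sum s_i=t$. A factor $\sqrt\hbar\Lie_X$ with $X$ independent of $\hbar$ is called \emph{marked}.

\begin{lemm}\label{l:words}
A word of duration $t$ with at least $j$ marked factors is $\ml O(\hbar^{\alpha j}e^{C_0t})$. The constant depends only on $l$, on the marked vector fields, on the orders of the factors in $\ml D$, and on the $\ml S$-bounds of their coefficients and of $\psi_1,\psi_2$.
\end{lemm}
\begin{proof}
The forms $\psi_i$ are bounded in every norm $\|\cdot\|_m$, and $D\in\ml D$ satisfies $\|Du\|_m\leq C\|u\|_{m+m'}$ for some $m'$. So~\eqref{e:energy} proves the lemma for $j\leq0$.

Let $j\geq1$ and argue by induction. Choose a marked factor $\sqrt\hbar\Lie_X$ and split $X=X^++X^-$ by Lemma~\ref{l:split}. Consider first $X^+$, and put $Z_s:=\sqrt\hbar\Lie_{\varphi^s_*X^+}$. As $\partial_sZ_s=-[\Lie_V,Z_s]$, differentiating $U(\tau-\sigma)Z_{s+\sigma}U(\sigma)$ in $\sigma$ gives
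\begin{equation}\label{e:move}
U(\tau)Z_s=Z_{s+\tau}U(\tau)+\frac12\int_0^\tau U(\tau-\sigma)\,[Z_{s+\sigma},\hbar\Delta]\,U(\sigma)\,d\sigma.
\end{equation}
Starting from $Z_0$, we move $Z_s$ to the left. We use~\eqref{e:move} to cross the factors $U$, and $DZ_s=Z_sD-[Z_s,D]$ to cross the other factors. We stop when $s=T$, cutting one factor $U$ in two if necessary, or when $Z_s$ reaches the left end. In the latter case we use $\int_MZ_su\wedge\psi_2=-\int_Mu\wedge Z_s\psi_2$. All the words produced have duration $t$, and~\eqref{e:comm} describes them:
\begin{itemize}
\item the final term is $\hbar^\alpha$ or $\hbar^{3/10}$ times a word with at least $j-1$ marked factors;
\item each of the at most $l$ terms containing $[Z_s,D]$ is $\hbar^{3/10}$ times a word with at least $j-2$ marked factors;
\item the remainders in~\eqref{e:move} are integrals, over a total length at most $T$, of $\hbar^{3/10}$ times words with at least $j-1$ marked factors.
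\end{itemize}
By induction, their sum is at most $C\big(\hbar^{\alpha j}+(1+T)\hbar^{3/10+\alpha(j-2)}\big)e^{C_0t}$, which is $\ml O(\hbar^{\alpha j}e^{C_0t})$ since $2\alpha<3/10$. The part $X^-$ is treated in the same way: it is moved to the right until $s=-T$ or until it acts on $\psi_1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:regular}]
With a partition of unity, choose finitely many vector fields $X_i$ such that $|\xi|^2=\sum_i\xi(X_i)^2$. Then $\Delta+\sum_i\Lie_{X_i}^2$ has order one, so
\begin{equation}\label{e:sumsq}
\hbar\Delta\in-\sum_i\big(\sqrt\hbar\Lie_{X_i}\big)^2+\sqrt\hbar\,\ml D.
\end{equation}
For $\re z\geq C_0+1$, we have $(H_\hbar+z)^{-1}=\int_0^\infty e^{-zs}U(s)ds$. Differentiating the resolvent $N$ times, we find that $\hbar^N\partial_\hbar^NF_\hbar(z)$ equals
$$\frac{N!}{(-2)^N}\int_{\IR_+^{N+1}}e^{-z(s_0+\cdots+s_N)}\Big(\int_MU(s_N)\,\hbar\Delta\cdots\hbar\Delta\,U(s_0)\psi_1\wedge\psi_2\Big)ds.$$
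By~\eqref{e:sumsq}, each of the $N$ factors $\hbar\Delta$ provides either marked factors or a factor $\sqrt\hbar$. Lemma~\ref{l:words} thus bounds the inner integral by $C\hbar^{\alpha N}e^{C_0(s_0+\cdots+s_N)}$, which proves the estimate. Finally, Duhamel's formula gives
$$U(t)\psi_1-\varphi^{-t*}\psi_1=-\frac\hbar2\int_0^tU(t-s)\Delta\varphi^{-s*}\psi_1\,ds,$$
which tends to $0$ for each fixed $t$. The last claim follows by dominated convergence.
\end{proof}

\section{Proofs of Theorems~\ref{t:main} and~\ref{t:proj}}\label{s:proofs}

\subsection{The extrapolation lemma}

Let $\Omega\subset\IC$ be open and connected, $D\subset\Omega$ a disc and $K\subset\Omega$ compact. Hadamard's three circles theorem, applied along chains of discs, gives $\theta\in(0,1)$ such that every bounded holomorphic function $G$ on $\Omega$ satisfies
\begin{equation}\label{e:hadamard}
\sup_K|G|\leq\big(\sup_D|G|\big)^\theta\big(\sup_\Omega|G|\big)^{1-\theta}.
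\end{equation}

\begin{lemm}\label{l:extrapolation}
Let $(F_\hbar)_{0<\hbar\leq\hbar_0}$ be holomorphic functions on $\Omega$. Suppose that, for $z\in D$, $F_\hbar(z)$ is smooth in $\hbar$ and converges as $\hbar\to0^+$. Suppose also that, for some $p,\alpha>0$,
$$\sup_\Omega|F_\hbar|\leq A_0\hbar^{-p},\qquad\sup_D|\hbar^N\partial_\hbar^NF_\hbar|\leq A_N\hbar^{\alpha N}\quad\text{for all }N\geq1.$$
Then there is a holomorphic function $F_0$ on $\Omega$ such that $\sup_K|F_\hbar-F_0|\leq C\sqrt\hbar$ for every compact $K\subset\Omega$. The constant depends only on $\Omega,D,K,\hbar_0,p,\alpha$ and $(A_N)$.
\end{lemm}
\begin{proof}
Let $(SF)_\hbar:=F_{\hbar/2}$ and
$$G:=(S-2^{1-N})\cdots(S-2^{-1})(S-1)F.$$
This operator kills the polynomials in $\hbar$ of degree less than $N$. So Taylor's formula on $[2^{-N}\hbar,\hbar]$ gives $G_\hbar=\ml O(\hbar^{\alpha N})$ on $D$. Also $G_\hbar=\ml O(\hbar^{-p})$ on $\Omega$. Fix $N$ with $\theta\alpha N\geq p+1$. By~\eqref{e:hadamard}, $G_\hbar=\ml O(\sqrt\hbar)$ on $K$.

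Suppose that $u$ is bounded on $[\hbar_0/2,\hbar_0]$ and that $(S-\mu)u=\ml O(\sqrt\hbar)$, with $0\leq\mu\leq1/2$. Then $v_\hbar:=u_\hbar/\sqrt\hbar$ satisfies $|v_{\hbar/2}|\leq2^{-1/2}|v_\hbar|+C$, so $u=\ml O(\sqrt\hbar)$. We may therefore remove the factors $S-2^{-j}$, $j\geq1$, one at a time, and we get $F_{\hbar/2}-F_\hbar=\ml O(\sqrt\hbar)$ on $K$. Hence $F_{2^{-m}\hbar}$ converges locally uniformly, as $m\to\infty$, to a holomorphic function which is $F_\hbar+\ml O(\sqrt\hbar)$ on $K$. This function is independent of $\hbar$ on $D$, and thus on $\Omega$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:proj}}

By Propositions~\ref{p:poly} and~\ref{p:regular}, Lemma~\ref{l:extrapolation} applies on every $\Omega_{\Lambda,\eta}$. So $\hat C_{\psi_1,\psi_2}$ extends holomorphically to $\IC\setminus\ml R_k$, and $F_\hbar$ converges to it locally uniformly there. By the Banach--Steinhaus theorem for bilinear forms, each compact $K\subset\IC\setminus\ml R_k$ admits $C$ and $r$ such that
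\begin{equation}\label{e:cont}
\sup_K|\hat C_{\psi_1,\psi_2}|\leq C\|\psi_1\|_{\ml C^r}\|\psi_2\|_{\ml C^r}.
\end{equation}

Fix $z_0$ and $\eps$ as in the theorem. For small $\hbar$, Lemma~\ref{l:harmonic} shows that
$$F_\hbar(z)\prod_{j:\,\mu_j=-z_0}\big(z+\lambda_j^{(k)}(\hbar)\big)$$
is holomorphic on the disc $|z-z_0|\leq\eps$. It converges uniformly on the boundary, hence on the disc. So $(z-z_0)^{m_k(z_0)}\hat C_{\psi_1,\psi_2}(z)$ is holomorphic at $z_0$, and $\hat C_{\psi_1,\psi_2}$ is meromorphic on $\IC$. By~\eqref{e:conj} and the spectral theorem,
$$\int_M\mathbf 1_{[z_0-\eps,z_0+\eps]}(-W_\hbar)\big(e^{-\frac f\hbar}\psi_1\big)\wedge\big(e^{\frac f\hbar}\psi_2\big)=\frac1{2i\pi}\oint_{|z-z_0|=\eps}F_\hbar(z)\,dz,$$
and this tends to $B_{z_0}(\psi_1,\psi_2):=\operatorname{Res}_{z_0}\hat C_{\psi_1,\psi_2}$. By~\eqref{e:cont}, the bilinear form $B_{z_0}$ is continuous, so it defines the map $\pi_{z_0}^{(k)}$. This proves Theorem~\ref{t:proj}. Since $B_{z_0}$ is a pointwise limit of bilinear forms of rank $m_k(z_0)$, we also obtain
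\begin{equation}\label{e:upper}
\operatorname{rank}B_{z_0}\leq m_k(z_0).
\end{equation}

\subsection{The pole at the origin is simple}

We need a standard property of Morse-Smale gradient flows.

\begin{lemm}\label{l:order}
If $a\neq b$ are critical points with $\ind(b)\leq\ind(a)$, then they have neighborhoods $O_a$ and $O_b$ such that $\varphi^t(O_a)\cap O_b=\emptyset$ for all $t\geq0$.
\end{lemm}
\begin{proof}
Write $a\rightsquigarrow b$ if there are $x_i\to a$ and $t_i\geq0$ with $\varphi^{t_i}(x_i)\to b$. Suppose that this holds with $a\neq b$. Let $y$ be a limit of the points where these orbits first leave a small ball around $a$. As $a$ and $b$ are fixed points, the times spent before and after this exit tend to infinity. So the backward orbit of $y$ stays in the closed ball, whence $y\in W^u(a)$, and $a':=\lim_{t\to+\infty}\varphi^t(y)$ satisfies $a'\rightsquigarrow b$. The manifold $W^u(a)\cap W^s(a')$ has dimension $\ind(a')-\ind(a)$ and contains the orbit of $y$, so $\ind(a')>\ind(a)$. Repeating the argument, we reach $b$ in finitely many steps. Hence $\ind(b)>\ind(a)$.
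\end{proof}

Near each critical point $a$ of index $k$, take Morse coordinates $(x,y)\in\IR^k\times\IR^{n-k}$, so that $f=f(a)-|x|^2+|y|^2$. Fix a small $r>0$. Choose forms of top degree $\omega(x)$ on $\IR^k$ and $\omega'(y)$ on $\IR^{n-k}$, supported in the balls of radius $r$, with $\int\omega\wedge\omega'=1$. Set
$$\psi_a:=\rho_0\Big(\frac{|y|}{2r}\Big)\omega(x),\qquad\psi_a':=\rho_0\Big(\frac{|x|}{2r}\Big)\omega'(y).$$
Then $C_{\psi_a,\psi_a'}(0)=1$. By the formulas of Cartan and Stokes,
$$\frac d{dt}C_{\psi_a,\psi_a'}(t)=-\int_M\varphi^{-t*}(\iota_Vd\psi_a)\wedge\psi_a'\pm\int_M\varphi^{-t*}(\iota_V\psi_a)\wedge d\psi_a'.$$
Now $f-f(a)$ is $\geq3r^2$ on $\supp d\psi_a$ and $\leq r^2$ on $\supp\psi_a'$. It is $\geq-r^2$ on $\supp\psi_a$ and $\leq-3r^2$ on $\supp d\psi'_a$. As $f$ increases along the flow, both integrals vanish for $t\geq0$. With Lemma~\ref{l:order}, we conclude that $C_{\psi_a,\psi_b'}(t)=\delta_{ab}$ for all $t\geq0$ and all $a,b$ of index $k$.

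Differentiating the correlation function gives
\begin{equation}\label{e:ibp}
z\hat C_{\psi_1,\psi_2}(z)-C_{\psi_1,\psi_2}(0)=-\hat C_{\Lie_V\psi_1,\psi_2}(z)=\hat C_{\psi_1,\Lie_V\psi_2}(z).
\end{equation}
Thus $B_0(\psi_a,\psi_b')=\delta_{ab}$ and $B_0(\psi_a,\Lie_V\psi'_b)=0$. There are $m_k(0)$ points of index $k$, so~\eqref{e:upper} forces
$$B_0(\psi_1,\psi_2)=\sum_aB_0(\psi_1,\psi_a')B_0(\psi_a,\psi_2).$$
Taking $\psi_2=\Lie_V\psi_b'$, we get $B_0(\Lie_V\psi_1,\psi_b')=-B_0(\psi_1,\Lie_V\psi_b')=0$ for all $\psi_1$ and $b$. The same identity then gives $B_0(\Lie_V\psi_1,\psi_2)=0$ for all $\psi_1,\psi_2$. By~\eqref{e:ibp}, the coefficient of $z^{-l-1}$ in the Laurent series of $\hat C_{\psi_1,\psi_2}$ at $0$ is $B_0((-\Lie_V)^l\psi_1,\psi_2)$. It vanishes for $l\geq1$, so the pole at $0$ is at most simple.

\subsection{Proof of Theorem~\ref{t:main}}

By Theorem~\ref{t:proj}, the first limit exists and equals $b:=B_0(\psi_1,\psi_2)$. Let $0<\Lambda<\chi_*$. Propositions~\ref{p:poly} and~\ref{p:regular} are uniform in $\im z$. So Lemma~\ref{l:extrapolation} applies to $F_\hbar(\cdot+i\tau)$ on the half-strip $\{\re z>-\Lambda-1,\ |\im z|<1\}$, with constants independent of $\tau$ for $|\tau|\geq2$. Hence every $\hat C_{\psi_1,\psi_2}$ is bounded on $\{-\Lambda\leq\re z\leq C_0+1,\ |\im z|\geq2\}$. Using~\eqref{e:ibp} twice, we see that it equals $C_{\psi_1,\psi_2}(0)/z+\ml O(|z|^{-2})$ there. The function
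$$\hat C_{\psi_1,\psi_2}(z)-\frac bz-\frac{C_{\psi_1,\psi_2}(0)-b}{z+\chi_*}$$
is therefore holomorphic for $\re z>-\chi_*$, and it is $\ml O(|z|^{-2})$ in the strip $-\Lambda\leq\re z\leq C_0+1$. We invert the Laplace transform on $\re z=C_0+1$ and shift the line to $\re z=-\Lambda$. This gives $C_{\psi_1,\psi_2}(t)=b+\ml O(e^{-\Lambda t})$, as required.\qed

\section{Proof of Theorem~\ref{t:rank}}\label{s:rank}

In view of Lemma~\ref{l:harmonic} and~\eqref{e:upper}, it remains to show that $\operatorname{rank}B_{z_0}\geq m_k(z_0)$. We test $B_{z_0}$ on forms concentrated at a scale $\delta$ near a critical point, and we apply Lemma~\ref{l:extrapolation} with $\delta$ in place of $\hbar$.

\subsection{Rescaling near a critical point}

Fix $a\in\Crit(f)$ and oriented coordinates $w=(x,y)$ centered at $a$ in which
$$V(w)=(L_-x,L_+y)+\ml O(|w|^2),$$
where $L_-$ and $L_+$ are diagonal and carry the negative and the positive $\chi_j(a)$. Let $\psi,\psi'$ be forms on $\IR^n$ of degrees $k$ and $n-k$, supported in the ball $\mathbb B_R$. Let $\psi^\delta,\psi'^\delta$ be their images under $w\mapsto\delta w$, viewed as forms on $M$, and put $C^\delta:=C_{\psi^\delta,\psi'^\delta}$.

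Along an orbit segment with both ends in $\mathbb B_{R\delta}$, the function $f$ varies by at most $CR^2\delta^2$. Near $a$ we have $\frac d{ds}f\geq c|w||\dot w|$. So, for small $\delta$, such a segment stays in $\mathbb B_{R'\delta}$, for some $R'\geq2R$ independent of $\delta$. On $\mathbb B_{R'}$, we can write $\delta^{-1}V(\delta w)$ as
$$V_\delta(w)=(L_-x,L_+y)+\delta Q(\delta,w),$$
where $Q=(Q_-,Q_+)$ is smooth up to $\delta=0$, and we extend $Q$ with compact support in $w\in\IR^n$. The orbits $w:[0,t]\to\IR^n$ of $V_\delta$ with $x(0)=x$ and $y(t)=y$ are the solutions of
$$w(s)=\Big(e^{sL_-}x+\delta\!\int_0^se^{(s-\sigma)L_-}Q_-(\delta,w(\sigma))d\sigma,\ \ e^{(s-t)L_+}y-\delta\!\int_s^te^{(s-\sigma)L_+}Q_+(\delta,w(\sigma))d\sigma\Big).$$
For small $\delta$, the right-hand side is a contraction of $\ml C^0([0,t],\IR^n)$, and its derivatives of every order in $(w,x,y,\delta)$ are bounded, all uniformly in $t$. So the solution is unique. By the implicit function theorem, its derivatives of every order in $(x,y,\delta)$ are bounded uniformly in $t$. Moreover $|w(s)|\leq|(x,y)|+C\delta$, so the segments of $V_\delta$ with ends in $\mathbb B_R$ also stay in $\mathbb B_{R'}$. Hence $C^\delta$ is the correlation function of $\psi$ and $\psi'$ for $V_\delta$.

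The map $(x,y)\mapsto w(0)$ is a diffeomorphism of $\IR^n$, and it preserves orientation by continuity in $t$. Therefore
\begin{equation}\label{e:shilnikov}
C^\delta(t)=\int_{\{|x|,|y|\leq R\}}w(0)^*\psi\wedge w(t)^*\psi'.
\end{equation}
This is smooth up to $\delta=0$, and $|\partial_\delta^NC^\delta(t)|\leq A_N$ for all $t\geq0$ and $N\geq0$. The Laplace transforms $\hat C^\delta$ satisfy the same bounds for $\re z\geq1$. By~\eqref{e:cont}, they are $\ml O(\delta^{-p})$, for some $p$, on each relatively compact open subset of $\IC\setminus\ml R_k$. Lemma~\ref{l:extrapolation} now shows that $\hat C^\delta\to\hat C^0$ locally uniformly on $\IC\setminus\ml R_k$. In particular,
\begin{equation}\label{e:local}
\lim_{\delta\to0^+}B_{z_0}(\psi^\delta,\psi'^\delta)=\frac1{2i\pi}\oint_{|z-z_0|=\eps}\hat C^0(z)\,dz.
\end{equation}

\subsection{The linear model and conclusion}

For $\delta=0$, we have $w(0)=(x,e^{-tL_+}y)$ and $w(t)=(e^{tL_-}x,y)$. Write $\psi=\sum\psi_Jdw^J$, $\psi'=\sum\psi'_{J^c}dw^{J^c}$ and $\nu=(\nu_-,\nu_+)$. Taylor's formula in the small arguments of~\eqref{e:shilnikov} gives the asymptotic expansion, as $t\to+\infty$,
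$$C^0(t)\sim\sum_{\nu,J}\pm\frac{e^{-t\lambda(a,\nu,J)}}{\nu!}\Big(\int x^{\nu_-}\partial_y^{\nu_+}\psi_J(x,0)\,dx\Big)\Big(\int y^{\nu_+}\partial_x^{\nu_-}\psi'_{J^c}(0,y)\,dy\Big).$$
The functionals of $\psi$ appearing here are linearly independent, and so are those of $\psi'$. Hence the right-hand side of~\eqref{e:local} is a bilinear form of rank
$$m(a):=\#\{(\nu,J):\lambda(a,\nu,J)=-z_0\}.$$
For small $\delta$, we thus obtain $m(a)$ pairs of forms, supported near $a$, on which the matrix of $B_{z_0}$ is invertible. Collect these forms over all critical points, ordered by index. By Lemma~\ref{l:order}, the resulting matrix of $B_{z_0}$ is block triangular, and its diagonal blocks are invertible. So $\operatorname{rank}B_{z_0}\geq\sum_am(a)=m_k(z_0)$.\qed

\end{document}
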